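\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{The Critical Variational Principle in Discrete Space-Time -- \\
Minimizers without a Condition on the Local Trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Corollary}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Thm]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\Sa}{\mathcal{S}}
\newcommand{\nn}[1]{[\![#1]\!]}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}
\maketitle

\begin{abstract}
We consider the critical variational principle for $f$ particles on $m$ discrete space-time points. Without any assumption on the local trace, minimizers are shown to exist if $f\geq Cm^{7/9}$, and also if $f$ is at least half its maximal value. For $f\geq Cm^{2/3}$ we prove a sharp lower bound for the action and determine the cases of equality. The existence problem is settled for all non-critical values of the Lagrange multiplier.
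\end{abstract}

In~\cite{F1}, Finster constructed minimizers of a variational principle for projectors in an indefinite inner product space. In the critical case, his theorem assumes that the local trace stays away from zero along a minimal sequence, and he asked whether this assumption is needed. We remove it for all particle numbers outside a range whose relative size tends to zero as the number of space-time points grows. Within that range the question remains open. The setting is recalled in Section~\ref{sec1}, and the results are stated and compared with earlier work in Section~\ref{sec2}.

The difficulty is that a minimal sequence may diverge at a few points while its action stays bounded. Discarding these points lowers the action, but the resulting operator is no longer a projector. We show that the projector property can be restored at a cost smaller than the gain. After examples and elementary estimates (Sections~\ref{sec3} and~\ref{sec4}), this is formulated in two comparison theorems (Section~\ref{sec6}), which are proved in Sections~\ref{sec7} and~\ref{sec8}. Section~\ref{sec5}, on general values of the Lagrange multiplier, can be read independently.

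\section{Fermion Systems and Their Local Correlation Matrices}\label{sec1}
Let $M$ be a set of $m$ points, and let $H=\bigoplus_{x\in M}E_x(H)$ be an orthogonal sum of complex indefinite inner product spaces of signature $(n,n)$, with corresponding projectors $E_x$. A \emph{fermionic projector} is a symmetric idempotent operator $P$ on $H$ with negative definite image. Its rank $f$, where $1\leq f\leq nm$, is the \emph{number of particles}, and $\Tr(E_xP)$ is its \emph{local trace}. The operators $A_{xy}=E_xPE_yPE_x$ are the \emph{closed chains}. A \emph{gauge transformation} conjugates $P$ by a unitary operator commuting with all $E_x$.

We use the following description from~\cite{DFS,F2}. Write $P=-\Psi\Psi^*$, where $\Psi:\C^f\to H$ satisfies $\Psi^*\Psi=-1$ (numbers are identified with multiples of the identity). The \emph{local correlation matrices} $F_x=-\Psi^*E_x\Psi$ lie in the closed set $\F$ of Hermitian $f\times f$-matrices with at most $n$ positive and at most $n$ negative eigenvalues. They satisfy the \emph{identity constraint}
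\begin{equation}\label{id}
\sum_{x\in M}F_x=1 .
\end{equation}
By cyclic permutation of the factors, $\Tr F_x=\Tr(E_xP)$, and $F_xF_y$ has the same non-zero eigenvalues as $A_{xy}$, with the same algebraic multiplicities.

Conversely, every family in $\F$ satisfying~(\ref{id}) arises in this way. Indeed, write $F_x=a_xa_x^\dagger-b_xb_x^\dagger$ with $f\times n$-matrices $a_x,b_x$, the dagger being the Euclidean adjoint. Then take $b_x^\dagger$ and $a_x^\dagger$ as the positive and negative components of $E_x\Psi$ in a pseudo-orthonormal basis.

\section{The Variational Principle, Statement of the Main Results}\label{sec2}
The \emph{spectral weight} $|A|$ is the sum of the absolute values of the eigenvalues of $A$, counted with algebraic multiplicities. For real $\mu$, the \emph{auxiliary variational principle} of~\cite{F1} is to minimize
\[ \Sa_\mu[P]=\sum_{x,y\in M}\Lg_\mu[A_{xy}],\qquad \Lg_\mu[A]=|A^2|-\mu\,|A|^2, \]
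over all fermionic projectors with given $n$, $m$ and $f$. In the \emph{critical case} $\mu=\frac1{2n}$ we drop the index $\mu$. Throughout, we set
\[ r=\frac{nm}{f}\geq1 . \]

Minimizers exist for $\mu<\frac1{2n}$ by~\cite[Theorem~2.2]{F1}. In the critical case they exist provided that a minimal sequence satisfies $|\Tr(E_xP_k)|\geq\delta>0$ for all $x$ and $k$ \cite[Theorem~2.3]{F1}. The problem without this hypothesis is recorded as open in~\cite{F1,DFS,F3}. The case $f=1$ is solved in~\cite{DFS}, where small two-particle systems are also studied. To our knowledge, the later general existence theorems all concern modified problems: they bound $\sum|A_{xy}|^2$, prescribe the eigenvalues or traces of the $F_x$, or replace~(\ref{id}) by its trace (see~\cite{F2,FJK}). Our main result concerns the original problem.

\begin{Thm}\label{thmA}
For every $n$ there is a constant $C_n$ such that the critical action attains its minimum whenever
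\[ C_n\,m^{7/9}\leq f\leq nm . \]
In this range, every minimal sequence has a subsequence which converges after gauge transformations. For every minimizer $P$, the matrices $F_x$ are positive semi-definite of rank $n$, and
\[ \Tr(E_xP)=\frac fm\Big(1+O\Big(\frac{\sqrt m}f\Big)\Big),\qquad
\Sa[P]=\frac{f^4}{2n^3m^3}\Big(1+\frac{r^2+O(r)}m\Big), \]
with implied constants depending only on $n$.
\end{Thm}
This includes systems with $1\ll f\ll m$, the regime singled out in~\cite[Example~3.3]{F1}. The next result involves no unspecified constant.

\begin{Thm}\label{thmB}
The critical action attains its minimum if $f\geq nm/2$. For $m\leq4$ it does so for all $n$ and $f$.
\end{Thm}

In a range larger than that of Theorem~\ref{thmA}, we obtain a sharp lower bound.

\begin{Thm}\label{thmC}
For every $n$ there is a constant $C_n$ such that for $C_n\,m^{2/3}\leq f\leq nm$, every fermionic projector satisfies
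\begin{equation}\label{welch}
\Sa[P]\geq\frac{f^4}{2n^3m^3}\Big(1+\frac{(r-1)^2}{m-1}\Big).
\end{equation}
Equality holds if and only if the matrices $G_x=rF_x$ are orthogonal projectors of rank $n$ with $G_xG_yG_x=\frac{r-1}{m-1}\,G_x$ for all $x\neq y$. The exponent $2/3$ cannot be lowered.
\end{Thm}
The cases of equality are the \emph{equi-isoclinic tight fusion frames}, or for $n=1$ the \emph{equiangular tight frames} (see~\cite{FJMW}). For instance, the frames associated with Singer difference sets~\cite{XZG}, tensored with $\C^n$, give explicit minimizers for
\[ m=\frac{q^{d+1}-1}{q-1},\qquad f=n\,\frac{q^d-1}{q-1}, \]
whenever $q$ is a prime power, $d\geq4$ and $m$ is large. For projectors $G_x$, inequality~(\ref{welch}) is a form of Welch's bound~\cite{Welch}. The leading factor in~(\ref{welch}), and a bound for matrices of rank one, appear in~\cite[Section~7]{FJK}. The point of Theorem~\ref{thmC} is that negative eigenvalues of the $F_x$ cannot bring the action below Welch's value.

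Finally, we determine the exact threshold for $\mu$. It exceeds $\frac1{2n}$ if $f<2n$.

\begin{Thm}\label{thmD}
Let $m\geq2$ and $d=\min(f,2n)$.
\begin{description}
\item[(i)] If $\mu<1/d$, then $\Sa_\mu$ attains its minimum.
\item[(ii)] If $\mu>1/d$, then $\Sa_\mu$ is not bounded below.
\item[(iii)] If $\mu=1/d$ and $f<2n$, then $\Sa_\mu$ attains its minimum.
\end{description}
\end{Thm}
Parts (i) and (ii) are simple extensions of~\cite[Theorem~2.2]{F1} and of the cases $n=1$ and $f=1$ in~\cite{DFS}. Altogether, the existence problem is decided except when
\[ \mu=\frac1{2n}\qquad\text{and}\qquad 2n\leq f<\min\Big(\frac{nm}2,\;C_n\,m^{7/9}\Big). \]
We do not settle this remaining range.

\section{Discussion and Examples}\label{sec3}
From now on, $C$ denotes positive constants which depend only on $n$ and may change from line to line. We write $\|.\|$ for the Hilbert--Schmidt norm, $\|.\|_1$ for the trace norm, and $G=G^+-G^-$ for the decomposition of a Hermitian matrix into positive and negative parts. For $G,G'\in\F$, let $\lambda_1,\ldots,\lambda_{2n}$ be the non-zero eigenvalues of $GG'$, completed by zeros. Then
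\begin{equation}\label{var}
L(G,G'):=\Lg[GG']=\sum_{j=1}^{2n}\Big(|\lambda_j|-\frac{|GG'|}{2n}\Big)^2
\end{equation}
is continuous, symmetric and non-negative.

A \emph{configuration} is a family $G=(G_x)_{x\in M}$ in $\F$. We set $\Sigma[G]=\sum_xG_x$ and call $G$ \emph{admissible} if $\Sigma[G]=r$, and \emph{positive} if all $G_x\geq0$. The admissible configurations are precisely the families $G_x=rF_x$ coming from fermionic projectors. We define the \emph{excess} $\E$ by
\begin{gather*}
e(G_x)=L(G_x,G_x)-2\Tr G_x+\frac{3n}2,\\
\ell_x=e(G_x)+\sum_{y\neq x}L(G_x,G_y),\qquad \E[G]=\sum_x\ell_x .
\end{gather*}
For admissible configurations,
\begin{equation}\label{ES}
r^4\,\Sa[P]=\frac{nm}2+\E[G].
\end{equation}
Let $\E_+$ be the minimum of $\E$ on the compact set of positive admissible configurations. For $m\geq2$ we also set
\[ \eta=\frac{r^2}m,\qquad c=\frac{r-1}{m-1},\qquad \E_W=\frac{nm\,(r-1)^2}{2(m-1)} . \]
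Thus~(\ref{welch}) says that $\E\geq\E_W$.

To bound $\E_+$ from above, we use \emph{tight frames}, by which we mean families of unit vectors $v_x\in\C^k$ with $\sum_xv_xv_x^\dagger=m/k$. The second construction below modifies the quadratic chirps of~\cite{Alltop,WF}.

\begin{Lemma}\label{frames}
Let $m\geq4$, $1\leq k\leq m$ and $\rho=m/k$. Let $\Theta$ be the minimum of $\sum_{x\neq y}|v_x^\dagger v_y|^4$ over all tight frames. Then
\begin{description}
\item[(i)] $\Theta\leq\frac{2m}{m-3}\,(\rho-1)^2$.
\item[(ii)] $\Theta\leq\rho^2+C\rho$, provided that $k$ is sufficiently large and $\rho\leq\frac12k^{1/3}$.
\end{description}
\end{Lemma}
\begin{proof}
(i) Take $M=\Z_m$, a uniformly random $k$-element subset $I\subset\Z_m$, and the tight frame $v_x=k^{-1/2}(e^{2\pi ijx/m})_{j\in I}$. Set $K=k(m-k)$. The non-trivial Fourier coefficients of $I$ and of its complement differ only by a sign. Hence Parseval's identity gives
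\[ \sum_{x\neq y}|v_x^\dagger v_y|^4=\frac m{k^4}\,(mN-K^2), \]
where $N$ counts the solutions of $i-i'=j-j'$ with $i,i'\in I$ and $j,j'\notin I$. Exactly $K$ solutions have $i=i'$, and the others have four distinct entries. In $\Z_m$ there are at most $m((m-1)(m-3)+1)=m(m-2)^2$ solutions with distinct entries. Each is counted with probability $\frac{K(K-m+1)}{m(m-1)(m-2)(m-3)}$. Thus
\[ \Ex N\leq K+\frac{(m-2)K(K-m+1)}{(m-1)(m-3)}\leq\frac{(m-2)K^2}{(m-1)(m-3)} , \]
so that $\Ex(mN-K^2)\leq2K^2/(m-3)$.

(ii) By (i) we may assume $\rho\geq4$. Set $q=\lfloor\rho\rfloor-1$, so that $k\leq m/q\leq2k$. For large $t$, the interval $[t-t^{2/3},t]$ contains a prime~\cite{Ingham}. Taking $t=m/q$, we find an odd prime $p$ such that $s=m-qp$ lies in $[0,k]$. It follows that $k\leq p\leq k+4k/\rho$.

Let $w$ be a function on $\Z_p$ which equals $(\rho-1)/q$ at $s$ points, $\rho/q$ at $k-s$ points, and zero elsewhere, the positions being uniformly random. Then
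\[ \sum_tw(t)=p,\qquad w\leq1+\frac4\rho,\qquad\sum_t(w(t)-1)^2\leq\frac{Cp}\rho . \]
Identify $\C^k$ with the functions on the support of $w$. The $qp$ vectors
\begin{equation}\label{chirp}
v_{\alpha,l}(t)=\sqrt{w(t)/p}\;e^{2\pi i(\alpha t^2+lt)/p},\qquad1\leq\alpha\leq q,\quad l\in\Z_p,
\end{equation}
together with the standard basis vectors at the first $s$ points, form a tight frame.

The scalar product of two different vectors~(\ref{chirp}) is $p^{-1}\sum w\chi$, where $|\chi|=1$ and the mean $\gamma$ of $\chi$ is zero or a normalized Gauss sum. Thus $|\gamma|\leq p^{-1/2}$, and the scalar product equals $\gamma+\zeta$ with
\[ \zeta=\frac1p\sum_t(w(t)-1)(\chi(t)-\gamma),\qquad\Ex\zeta=0 . \]
The expectation of a convex function of a sample sum is no larger without replacement than with replacement \cite[Theorem~4]{Hoeffding}. Applied to real and imaginary parts, this shows that the sum of $\chi-\gamma$ over a random $j$-element set has fourth moment at most $Cj^2$. Using this on the three level sets of $w$, we get $\Ex|\zeta|^4\leq C(\rho p)^{-2}$. Therefore
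\[ \Ex|\gamma+\zeta|^4\leq|\gamma|^4+C\big(|\gamma|^2\,\Ex|\zeta|^2+\Ex|\zeta|^4\big)\leq p^{-2}(1+C/\rho). \]
The last bound also holds for pairs involving a standard basis vector. Summing over all pairs and using $m/p\leq\rho$ gives the claim.
\end{proof}

Write $f=k_1+\cdots+k_n$ with $k_i\in\{\lfloor f/n\rfloor,\lceil f/n\rceil\}$, where $f\geq n$. Optimal tight frames $v^i_x\in\C^{k_i}$ give the positive admissible configuration
\begin{equation}\label{trial}
G_x=\bigoplus_{i=1}^nt_i\,v^i_x(v^i_x)^\dagger,\qquad t_i=\frac{nk_i}f .
\end{equation}

\begin{Corollary}\label{upper}
If $r^4/m$ is sufficiently small, depending on $n$, then $\E_+\leq\E_W+Cr$.
\end{Corollary}
\begin{proof}
Since $r^3/f$ is small, Lemma~\ref{frames}~(ii) applies. In~(\ref{trial}) we have $|t_i-1|\leq n/f$, so that $\sum_xe(G_x)\leq Cm/f^2\leq Cr$. The eigenvalues $\lambda_i^{xy}=t_i^2|(v_x^i)^\dagger v_y^i|^2$ of $G_xG_y$ satisfy
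\[ \sum_{x\neq y}(\lambda_i^{xy})^2\leq r^2+Cr,\qquad\sum_{x\neq y}\lambda_i^{xy}=m\,t_i(r-t_i)\geq m(r-C). \]
By the Schwarz inequality, $\sum_{x\neq y}(\sum_i\lambda_i^{xy})^2\geq n^2r^2-Cr$. Hence $\E[G]\leq\frac n2r^2+Cr$, whereas $\E_W\geq\frac n2(r-1)^2$.
\end{proof}

When $f$ is a small multiple of $m^{2/3}$, negative eigenvalues can lower the action. This is the last statement of Theorem~\ref{thmC}.

\begin{Example}\label{sharp}
Let $n=1$, $f=p+1$ and $m=qp$, where $p$ is a large prime and $q=\lceil\kappa\sqrt p\rceil$ for a fixed $\kappa>0$. Take the vectors~(\ref{chirp}) in $\C^p$ with $w\equiv1$, and a unit vector $u\in\C^f$ orthogonal to $\C^p$. For $x=(\alpha,l)$ set
\[ w_x=\sqrt{p/f}\;e^{2\pi i\alpha/q}\,v_{\alpha,l},\qquad a_x=w_x+\sqrt{\beta'}\,u,\qquad G_x=a_xa_x^\dagger-\beta\,uu^\dagger, \]
where $\beta=1/(4\sqrt p)$ and $\beta'=\beta+1/f$. Since $\sum_lv_{\alpha,l}$ does not depend on $\alpha$, we have $\sum_xw_x=0$. Hence $G$ is admissible, and $\Tr G_x=1$.

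With $z=w_x^\dagger w_y$, the two eigenvalues of $G_xG_y$ have sum $|z|^2+2\beta'\re z+f^{-2}$ and product $\beta^2|z|^2$. Thus
\[ L(G_x,G_y)=\tfrac12\max\Big(0,\;\big(|z|^2+2\beta'\re z+f^{-2}\big)^2-4\beta^2|z|^2\Big). \]
In particular, $e(G_x)\leq C/\sqrt p$. Different points with the same $\alpha$ have $z=0$ and contribute $o(1)$ in total as $p\to\infty$. For different $\alpha$ we have $z=(\sqrt p/f)\,e^{i\vartheta}$, and
\[ L(G_x,G_y)=\frac1{2p^2}\Big(\frac78+\cos\vartheta+\frac18\cos2\vartheta+o(1)\Big). \]
Completing the square in the Gauss sum shows that $e^{i\vartheta}$ is a quadratic phase in $l$. So the averages of $\cos\vartheta$ and $\cos2\vartheta$ over $l$ are $O(p^{-1/2})$, and
\[ \E[G]\leq\Big(\frac7{16}+\frac C\kappa+o(1)\Big)q^2,\qquad\text{whereas}\qquad\E_W=\Big(\frac12+o(1)\Big)q^2 . \]
For large $\kappa$, inequality~(\ref{welch}) therefore fails along a sequence with $f\sim(m/\kappa)^{2/3}$. Tensoring with the identity on $\C^n$ multiplies $f$, $\E$ and $\E_W$ by $n$, and gives the same conclusion for every $n$.\hfill$\blacklozenge$
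\end{Example}

\section{Lower Bounds for the Lagrangian, Half-Filled Systems}\label{sec4}
\begin{Lemma}\label{site}
Every $G\in\F$ satisfies $L(G,G)\geq(\Tr G)^4/(2n^3)$ and $e(G)\geq0$. Moreover:
\begin{description}
\item[(i)] If $e(G)\leq\frac14$, then $\Tr G^-\leq4e(G)$ and $\|G\|_1\leq C$.
\item[(ii)] If $G=aa^\dagger$ with an $f\times n$-matrix $a$, then $e(G)\geq\|a^\dagger a-1\|^2$.
\end{description}
\end{Lemma}
\begin{proof}
Let $\alpha_i$ and $-\beta_i$, $1\leq i\leq n$, be the positive and negative eigenvalues, completed by zeros, and set $t_i=\alpha_i-\beta_i$. Grouping the terms of~(\ref{var}) in pairs gives
\[ L(G,G)\geq\frac12\sum_i(\alpha_i^2-\beta_i^2)^2=\sum_i\Big(\frac12t_i^4+2t_i^2\alpha_i\beta_i\Big). \]
The first claim follows by convexity. Since $\frac12t^4-2t+\frac32\geq(t-1)^2$, we also get
\[ e(G)\geq\sum_i\big((t_i-1)^2+2t_i^2\alpha_i\beta_i\big). \]
This proves $e\geq0$ and (ii). If $e(G)\leq\frac14$, then $\frac12\leq t_i\leq\frac32$ and $\alpha_i\geq\frac12$, which gives (i).
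\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
It suffices to show that the $F_x$ stay bounded along a minimal sequence. Suppose that $\|F_x\|\to\infty$ along a subsequence. By~(\ref{var}), the numbers $\alpha_i^2,\beta_i^2$ belonging to $F_x$ differ by bounded amounts. Hence they all tend to infinity, so that $f\geq2n$, and $\Tr F_x\to0$. By~(\ref{id}), this happens at two or more points along a further subsequence. As the traces add up to $f$, we conclude that $m\geq3$, and Lemma~\ref{site} yields
\begin{equation}\label{loss}
\inf\Sa\geq\frac{f^4}{2n^3(m-2)^3} .
\end{equation}
For $m=3$ the right side is at least $8n$, whereas mutually orthogonal projectors $F_x$ give $\Sa\leq3n/2$.

In the remaining cases $m\geq4$ and $\phi:=f/n\geq m/2$. We test with~(\ref{trial}). The numbers $k_i-\phi$ lie in $[-1,1]$ and have mean zero and mean square at most $\frac14$. Hence
\[ L(G_x,G_x)=\sum_it_i^4-\frac1{2n}\Big(\sum_it_i^2\Big)^2\leq\frac n2+n\,\frac{5\phi^2+4\phi+1}{4\phi^4}\leq\frac n2\Big(1+\frac{16}{m^2}\Big). \]
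Since $k_i(m-k_i)\leq\phi^2$, Lemma~\ref{frames}~(i) gives $\sum_{x\neq y}L(G_x,G_y)\leq2nm/(m-3)$. Therefore
\[ \frac{2n^3m^3}{f^4}\,\Sa\leq1+\frac{16}{m^2}+\frac4{m-3}\leq1+\frac6{m-2}+\frac8{(m-2)^2}<\Big(\frac m{m-2}\Big)^3, \]
contradicting~(\ref{loss}).
\end{proof}

For a positive configuration we write $G_x=a_xa_x^\dagger$ and introduce the $n\times n$-matrices $Z_{xy}=a_x^\dagger a_y$ and $W_x=Z_{xx}$. The Lagrangian is then a polynomial,
\[ L(G_x,G_y)=\Phi(Z_{xy}),\qquad\Phi(Z)=\varphi(Z^\dagger Z),\qquad\varphi(X)=\Tr X^2-\frac1{2n}(\Tr X)^2 . \]
For Hermitian $X$ we have
\begin{equation}\label{phi}
\varphi(X)\geq\tfrac12\|X\|^2,\qquad\varphi(X)=\varphi(X-c)+c\Tr X-\tfrac n2c^2 .
\end{equation}
In particular, $\frac1{2n}\|Z\|^4\leq\Phi(Z)\leq\|Z\|^4$. We set $d_{xy}=\|Z_{xy}^\dagger Z_{xy}-c\|=d_{yx}$. Welch's argument has the following stable version.

\begin{Lemma}\label{stable}
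If $f>n$, then $c\leq r/m<1$, and every positive configuration satisfies
\[ \E+2\eta\,\|\Sigma-r\|_1\geq\E_W+(1-c)\sum_x\|W_x-1\|^2+\frac12\sum_{x\neq y}d_{xy}^2 . \]
\end{Lemma}
\begin{proof}
The first claim holds because $r<m$. Let $\tau=\Tr(\Sigma-r)$. Since $\Tr\Sigma^2\geq r(nm+2\tau)$,
\[ \sum_{x\neq y}\|Z_{xy}\|^2=\Tr\Sigma^2-\sum_x\Tr W_x^2\geq(r-1)(nm+2\tau)-\sum_x\|W_x-1\|^2 . \]
Now sum~(\ref{phi}) for $X=Z_{xy}^\dagger Z_{xy}$ over $x\neq y$, and use Lemma~\ref{site}~(ii) and $c(r-1)\leq\eta$.
\end{proof}

\section{The Range of the Lagrange Multiplier}\label{sec5}
In this section we prove Theorem~\ref{thmD}.

(i) The product $F_xF_y$ has at most $d$ non-zero eigenvalues, so that $|A_{xy}|^2\leq d\,|A_{xy}^2|$. Hence $\Sa_\mu\geq\min(1,1-\mu d)\sum_x\Tr F_x^4$, and the $F_x$ are bounded along minimal sequences.

(ii) On $\C^d\subset\C^f$, let $F_1$ be diagonal with $\lceil d/2\rceil$ entries $1+R$ and $\lfloor d/2\rfloor$ entries $-R$, and let $F_2=1-F_1$. Extend both by zero. As $f-d\leq n(m-2)$, we can satisfy~(\ref{id}) by taking the other $F_x$ to be fixed projectors. Then $\Sa_\mu=4d(1-\mu d)R^4+O(R^3)\to-\infty$.

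(iii) Now $\Lg_\mu$ has the form~(\ref{var}) with $2n$ replaced by $f$. Thus $\Sa_\mu\geq0$, with equality if all $F_x$ are multiples of unitary matrices. For $f\leq n$ we take $F_x=1/m$. So let $n<f<2n$.

For $m\geq4$ we use a telescoping construction familiar from the study of sums of projections (cf.~\cite{KRS}). Let $X$ be the diagonal matrix formed by the first $f$ terms of $0,2,-2,4,-4,\ldots$. Both $X$ and $1-X$ are direct sums of blocks $\diag(\nu,-\nu)$ with $0<\nu<f$ and of at most two scalar blocks, equal to $0$ or $f$. We split $\diag(\nu,-\nu)$ into the two summands
\[ \frac12\begin{pmatrix}\nu&\pm\sqrt{f^2-\nu^2}\\ \pm\sqrt{f^2-\nu^2}&-\nu\end{pmatrix}, \]
and the scalar blocks as $\frac f2\mp\frac f2$. This gives $X=F_1+F_2$ and $1-X=F_3+F_4$ with $F_x^2=f^2/4$. Each $F_x$ has at most $\lfloor f/2\rfloor+1\leq n$ eigenvalues of either sign. Setting the other $F_x$ to zero, we obtain $\Sa_\mu=0$.

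Let $m=3$; the argument includes $m=2$ on setting $F_3=0$. Two complementary projectors of ranks $n$ and $f-n$ show that
\begin{equation}\label{comp}
\inf\Sa_\mu\leq2n(f-n)/f<2(f-n).
\end{equation}
Suppose that a minimal sequence is unbounded. Along a subsequence, each $F_x$ converges or tends to infinity, and at least two do the latter, say $F_1$ and $F_2$. As $\Lg_\mu[F_x^2]$ is bounded, a divergent matrix has the form $F_x=R_xJ_x+o(1)$ with $R_x\to\infty$. Here $J_x$ is Hermitian with eigenvalues $\pm1$, each of multiplicity at least $f-n$. By Jordan's lemma on two projections, $J_1$ and $J_2$ decompose jointly into blocks of size one and trace-free blocks of size two. On the latter, $Y=R_1J_1+R_2J_2$ has eigenvalues $\pm\nu$ with $\nu\geq|R_1-R_2|$.

If $F_3$ diverges too, the eigenvalues of $Y$ are $1\pm R_3+o(1)$, and both signs occur. No two of them add up to zero, so all blocks have size one. Their absolute values $R_3\pm1+o(1)$ must then be $R_1+R_2$ and $|R_1-R_2|$. This is impossible, because the difference of the last two numbers tends to infinity.

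Thus $F_3$ has a limit $F$, and $Y\to1-F$. On the blocks of size one we eventually have $J_2=-J_1$. Pair as many of them as possible so that $J_1$ has opposite signs within each pair. Passing to a subsequence, we find that the spectrum of $F$ consists of at least $f-n$ pairs $1\pm\nu_j$ and of copies of one number $1-b$, where $|b|=\lim|R_1-R_2|\leq\nu_j$.

At least $f-n$ of the $\nu_j$ are $\geq1$. This is clear if $|b|\geq1$, and otherwise it holds because $F$ has at most $n$ positive eigenvalues. Therefore
\[ \inf\Sa_\mu\geq\Lg_\mu[F^2]\geq\frac12\sum_j\big((1+\nu_j)^2-(1-\nu_j)^2\big)^2\geq8(f-n), \]
contradicting~(\ref{comp}).\qed

\section{Two Comparison Theorems}\label{sec6}
We fix $C_0\geq n$, depending only on $n$, such that $\E_++1\leq C_0r^2$ in the range of Corollary~\ref{upper}. In the next two theorems, ``sufficiently small'' refers to a bound depending only on $n$. The first theorem makes a configuration positive at the price of violating the identity constraint.

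\begin{Thm}\label{remove}
Let $r^3/m$ be sufficiently small, and let $G$ be admissible with $\E[G]\leq C_0r^2$. Then there are a positive configuration $G'$ and a number $D\geq0$ with
\[ \E[G']\leq\E[G]-\frac D2,\qquad\|\Sigma[G']-r\|_1\leq CrD . \]
If $D=0$, then $G$ is positive. If $D\leq\frac14$, then $e(G_x)\leq\frac14$ for all $x$.
\end{Thm}

The second theorem bounds the cost of restoring the constraint.

\begin{Thm}\label{restore}
There is a constant $C_1=C_1(n)$ with the following property. Let $r^4/m$ be sufficiently small, and set $\theta=C_1r^{1/4}\sqrt\eta$. Then every positive configuration satisfies
\[ \E+\theta\,\|\Sigma-r\|_1\geq\E_+ . \]
In the case of equality, $\ell_x\leq C\eta$ for all $x$.
\end{Thm}

Postponing the proofs, we deduce the remaining results of Section~\ref{sec2}.

\begin{proof}[Proof of Theorem~\ref{thmA}]
For large $C_n$, the quantity $r^{9/2}/m$ is as small as we like. So both theorems apply, and $\theta r=C_1r^{9/4}m^{-1/2}$ is small. Every admissible $G$ with $\E[G]\leq\E_++1$ then satisfies
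\[ \E_+\leq\E[G']+\theta\,\|\Sigma[G']-r\|_1\leq\E[G]-\frac D2+C\theta rD\leq\E[G]-\frac D4 . \]
Hence the infimum over all admissible configurations equals $\E_+$ and is attained.

Along any minimal sequence $D\to0$, so the $F_x$ are bounded by Lemma~\ref{site}~(i). According to~\cite[Theorem~6.1]{F1}, a sequence of fermionic projectors for which $\Sa$ and all $|A_{xx}|$ are bounded has a subsequence which converges after gauge transformations.

A minimizer has $D=0$, so it is positive and gives equality in Theorem~\ref{restore}. Thus $\|W_x-1\|\leq C\sqrt\eta\leq C\sqrt m/f$, which proves the claims on the rank and the local trace. The formula for the action follows from~(\ref{ES}), Corollary~\ref{upper} and Lemma~\ref{stable}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Now $r\eta=r^3/m$ is small. Let $G$ be admissible with $\E[G]\leq\E_W$. Since $\E_W\leq C_0r^2$, Lemma~\ref{stable} and Theorem~\ref{remove} give
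\[ \E_W\leq\E[G']+2\eta\,\|\Sigma[G']-r\|_1\leq\E[G]-\frac D4 . \]
Hence $\E[G]=\E_W$, and $G$ is positive. By Lemma~\ref{stable}, $W_x=1$ and $d_{xy}=0$, which is the stated condition. Conversely, this condition gives $\E=\frac n2c^2m(m-1)=\E_W$. The exponent is optimal by Example~\ref{sharp}.
\end{proof}

\section{Removing the Negative Eigenvalues}\label{sec7}
We now prove Theorem~\ref{remove}. Let $\gamma\in(0,\frac14]$ be a constant to be fixed below; until then, the constants $C$ do not depend on it. Set $\beta_x=\Tr G_x^-$ and
\[ B=\{x:\ell_x>\gamma/r\},\qquad K=M\setminus B,\qquad D=\sum_{x\in B}\ell_x+\sum_{x\in K}\beta_x . \]
The last two statements of the theorem are immediate. By Lemma~\ref{site}~(i),
\begin{equation}\label{good}
\beta_x\leq4\ell_x\leq4\gamma/r\quad\text{and}\quad\|G_x\|_1\leq C\qquad\text{for }x\in K.
\end{equation}
We shall take $G_x'=G_x^+$ on $K$ and choose $G'_x$ at random on $B$.

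The Lagrangian is not smooth, so we first bound it below by a polynomial. Write $G_x^+=a_xa_x^\dagger$ and $G_x^-=b_xb_x^\dagger$ with $f\times n$-matrices, and set
\[ Q_{xy}=(a_x,b_x)^\dagger(a_y,b_y)=\begin{pmatrix}Z_{xy}&0\\0&0\end{pmatrix}+N_{xy},\qquad s=\begin{pmatrix}1&0\\0&-1\end{pmatrix}, \]
where $Z_{xy}=a_x^\dagger a_y$. We omit the indices for the moment. The non-zero eigenvalues of $G_xG_y$ are those of $sQsQ^\dagger$. Since the spectral weight is bounded by the trace norm,
\[ L:=L(G_x,G_y)\geq\re\Tr\big((sQsQ^\dagger)^2\big)-\frac1{2n}\|Q\|^4 . \]
The right side is a homogeneous quartic polynomial which equals $\Phi(Z)$ for $N=0$. It is invariant under $Q\mapsto sQ$ and $Q\mapsto Qs$, and therefore has no term linear in $N$. Hence
\[ \Phi(Z)\leq L+C\big(\|Z\|^2\|N\|^2+\|N\|^4\big). \]
Using $\Phi(Z)\geq\|Z\|^4/(2n)$, we infer that
\begin{equation}\label{pair}
\|Q\|^4\leq C\big(L+\|N\|^4\big),\qquad\Phi(Z)\leq L+C\big(\sqrt L\,\|N\|^2+\|N\|^4\big).
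\end{equation}

Next we sum the errors over $K$. Put $T_x=G_x^++G_x^-$, and let $\Gamma$ be the operator norm of the Gram matrix with entries $\Tr(T_xT_y)=\|Q_{xy}\|^2$, $x,y\in K$. With $\nu_{xy}=\Tr(G_x^-T_y)$ we have
\begin{equation}\label{nu}
\|N_{xy}\|^2\leq\nu_{xy}+\nu_{yx},\qquad\sum_{y\in K}\nu_{xy}^2\leq\Gamma\,\|G_x^-\|^2\leq\Gamma\beta_x^2 .
\end{equation}
By~(\ref{good}), $\sum_K\beta_x^2\leq4\E[G]/r\leq Cr$. We estimate the off-diagonal part of the Gram matrix in the Hilbert--Schmidt norm. Then~(\ref{pair}) and~(\ref{nu}) give
\[ \Gamma\leq C+C\,(r^2+r\Gamma)^{1/2},\qquad\text{and thus}\qquad\Gamma\leq Cr . \]
The second inequality in~(\ref{pair}) and the Schwarz inequality now yield
\[ \sum_{\substack{x,y\in K\\x\neq y}}\big(L(G_x^+,G_y^+)-L(G_x,G_y)\big)\leq C\sum_{x\in K}\big(\sqrt{\ell_x\Gamma}\,\beta_x+\Gamma\beta_x^2\big)\leq C\sqrt\gamma\sum_{x\in K}\beta_x . \]
On the diagonal, the definition of $e$ gives $e(G_x^+)\leq e(G_x)-2\beta_x+C\beta_x^2$ for $x\in K$. We fix $\gamma=\gamma(n)$ so small that the terms of $\E[G']$ involving only points of $K$ add up to at most $\sum_K(\ell_x-\beta_x)=\E[G]-D$.

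For $x\in B$, let the $G_x'$ be independent, uniformly distributed orthogonal projectors of rank $n$. Then $e(G_x')=0$. A uniformly distributed unit vector $v\in\C^f$ satisfies $\Ex|v^\dagger u|^4\leq2\|u\|^4/f^2$. Hence $\Ex L(G_x',G_y')\leq C/f^2$ for $x\in B$ and $y\neq x$. Since $\#B\leq rD/\gamma$ and $m/f^2\leq\eta$, there is a choice with
\[ \E[G']\leq\E[G]-D+Cr\eta D\leq\E[G]-\frac D2 . \]

It remains to estimate
\begin{equation}\label{defect}
\Sigma[G']-r=\sum_{x\in K}G_x^-+\sum_{x\in B}(G_x'-G_x).
\end{equation}
Let $B_0=\{x:e(G_x)>\frac14\}\subset B$, so that $\#B_0\leq4D$. On $B_0$ the matrices $G_x$ may be arbitrarily large, but we can control their sum $Y$. It has rank at most $8nD$, and admissibility gives $Y\leq r+\sum_{x\notin B_0}G_x^-$. Taking the trace over the positive spectral subspace of $Y$ and using Lemma~\ref{site}~(i), we obtain
\[ \Tr Y^+\leq8nrD+\sum_{x\notin B_0}\beta_x\leq CrD . \]
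Moreover, $-\Tr G_x\leq e(G_x)/2$, so that $-\Tr Y\leq D/2$. Thus $\|Y\|_1=2\Tr Y^+-\Tr Y\leq CrD$. The other terms in~(\ref{defect}) have total trace norm at most $D+C\,\#B\leq CrD$.\qed

\section{Restoring the Identity Constraint}\label{sec8}
The proof of Theorem~\ref{restore} needs a bound for $\ell_x$ at every single point. We obtain it by replacing one point with a random combination of the others, in a way that keeps $\Sigma$ fixed.

\begin{Lemma}\label{exchange}
Let $m\geq2$ and $\eta\leq1$. Suppose that a positive configuration satisfies $\E\leq Cr^2$ and $\|a_y\|\leq C$ for all $y$, and that it minimizes $\E$ among the positive configurations with the same $\Sigma$. Then $\ell_x\leq C\eta$ for all $x$.
\end{Lemma}
\begin{proof}
Fix $x$ and set $\zeta=\eta+\ell_x$. Note that $1/m\leq\eta$, $\E\leq Cm\eta$ and $\zeta\leq Cm\eta$. In this proof, $y$ and $w$ range over $M\setminus\{x\}$. Let $\xi_y=\pm(m-1)^{-1/2}$ with independent uniform signs, and define
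\[ g=\sum_y\xi_ya_y,\qquad h=a_x-g,\qquad a_x'=g,\qquad a_y'=a_y+\xi_yh . \]
Since $\sum\xi_y^2=1$ and $(g+h)(g+h)^\dagger=a_xa_x^\dagger$, the new configuration $G'$ has the same $\Sigma$.

For a random matrix put $\nn X=(\Ex\|X\|^2)^{1/2}$. By Bonami's inequality~\cite{Bonami}, $\Ex\|X\|^4\leq C\nn X^4$ whenever the entries of $X$ are polynomials of bounded degree in the signs. The constant does not depend on the size of $X$, as one sees by applying the scalar inequality to each entry and then Minkowski's inequality. In particular, $\nn{XY}\leq C\nn X\nn Y$ for such matrices.

We have $\nn g,\nn h\leq C$ and, for every $z\in M$,
\[ \nn{a_z^\dagger g}^2=\frac1{m-1}\sum_w\|Z_{zw}\|^2\leq\frac Cm+C\sqrt{\frac{\ell_z}m} . \]
Consequently,
\begin{equation}\label{mom}
\sum_y\nn{a_y^\dagger g}^4\leq C\eta,\qquad\sum_y\nn{a_y^\dagger h}^4\leq C\zeta,\qquad\nn{a_x^\dagger g}^2\leq C\zeta .
\end{equation}
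Next, $g^\dagger g-1=\frac1{m-1}\sum_y(W_y-1)+\sum_{y\neq w}\xi_y\xi_wZ_{yw}$. With Lemma~\ref{site}~(ii) and~(\ref{mom}), this gives
\begin{equation}\label{norms}
\nn{g^\dagger g-1}^2\leq\frac Cm\big(\E+\sqrt\E\big)\leq C\eta,\qquad\nn{h^\dagger h-2}^2\leq C\zeta .
\end{equation}

We can write $e(aa^\dagger)=\hat e(a^\dagger a)$, where $\hat e(W)=\Phi(W)-2\Tr W+\frac{3n}2$ is a quartic polynomial which vanishes together with its derivative at $W=1$. Since $(a_y')^\dagger g=a_y^\dagger g+\xi_yh^\dagger g$, the estimates~(\ref{mom}) and~(\ref{norms}) show that the terms of $\E[G']$ involving $x$ have expectation at most $C\eta$. The corresponding terms of $\E[G]$ add up to at least $\ell_x$.

In the other terms, $Z_{yw}$ changes by
\[ \delta_{yw}=\xi_w\,a_y^\dagger h+\xi_y\,h^\dagger a_w+\xi_y\xi_w\,h^\dagger h . \]
Thus $\nn{\delta_{yw}}\leq Cm^{-1/2}\big(\nn{a_y^\dagger h}+\nn{a_w^\dagger h}+m^{-1/2}\big)$, and by~(\ref{mom}),
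\begin{equation}\label{second}
\sum_{y,w}\nn{\delta_{yw}}^4\leq\frac{C\zeta}m\leq C\eta,\qquad\sum_y\nn{\delta_{yy}}^2\leq C\sqrt{\frac\zeta m}\leq C\sqrt{\eta\zeta} .
\end{equation}
Direct computation gives
\[ \Ex\delta_{yw}=-\frac{2Z_{yw}}{m-1}+\frac{Z_{yw}+Z_{wy}}{(m-1)^2}\quad(y\neq w),\qquad\Ex\delta_{yy}=\frac{\Ex(h^\dagger h)-2W_y}{m-1} . \]
By Taylor expansion, the expected change of $\sum_{y\neq w}\Phi(Z_{yw})$ is at most
\[ C\sum_{y\neq w}\Big(\frac{\|Z_{yw}\|^4}m+\|Z_{yw}\|^2\nn{\delta_{yw}}^2+\nn{\delta_{yw}}^4\Big)\leq C\sqrt{\eta\zeta}, \]
where we used $\sum_{y\neq w}\|Z_{yw}\|^4\leq Cm\eta$, the Schwarz inequality and~(\ref{second}). Likewise, using~(\ref{norms}) and $\sum_y\|W_y-1\|^2\leq Cm\eta$, the expected change of $\sum_y\hat e(W_y)$ is at most
\[ C\sum_y\Big(\|W_y-1\|\,\frac{\|W_y-1\|+\sqrt\zeta}m+\nn{\delta_{yy}}^2+\nn{\delta_{yy}}^4\Big)\leq C\sqrt{\eta\zeta} . \]
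Minimality now gives $0\leq\Ex\,\E[G']-\E[G]\leq-\ell_x+C\sqrt{\eta\zeta}$. Hence $\zeta\leq\eta+C\sqrt{\eta\zeta}$, and so $\zeta\leq C\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{restore}]
The constants $C$ in this proof do not depend on $C_1\geq2$. Once $C_1$ is chosen, we take $r^4/m$ so small that $2\eta\leq\theta\leq1$.

By Lemma~\ref{site}~(ii), the functional
\[ \E_\theta=\E+\theta\,\|\Sigma-r\|_1 \]
attains its minimum on the positive configurations. Let $G$ be any minimizer. It suffices to show that $\Sigma[G]=r$ and $\ell_x\leq C\eta$.

Comparing with the configuration in which $G_y$ is replaced by zero, we find $e(G_y)\leq\frac{3n}2+\Tr G_y$, and thus $\|a_y\|\leq C$. By Corollary~\ref{upper}, $\E_\theta[G]\leq\E_+\leq\E_W+Cr$. Hence Lemma~\ref{exchange} applies and gives $\ell_x\leq C\eta$. Together with Lemma~\ref{stable} and $mc^2\leq\eta$, this yields
\begin{equation}\label{apriori}
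\|W_x-1\|\leq C\sqrt\eta,\qquad\sum_{y:\,y\neq x}d_{xy}^2\leq C\eta\quad\text{for every }x,\qquad\sum_{x\neq y}d_{xy}^2\leq Cr .
\end{equation}

Take a singular value decomposition of the $f\times nm$-matrix formed by the $a_x$,
\[ (a_x)_{x\in M}=\sum_{i=1}^f\sqrt{\sigma_i}\;u_i\psi_i^\dagger,\qquad\sigma_i\geq0, \]
with orthonormal systems $u_i\in\C^f$ and $\psi_i\in\C^{nm}$. The $\sigma_i$ are the eigenvalues of $\Sigma$. We vary one of them, denoted by $\sigma$, and let $\psi_x\in\C^n$ be the blocks of the corresponding unit vector $\psi$. Then $\partial Z_{xy}/\partial\sigma=\psi_x\psi_y^\dagger$, so that $\E$ is a polynomial in $\sigma$. By~(\ref{phi}),
\[ \E=\sum_x\big(\hat e(W_x)-c\Tr W_x^2\big)+c\Tr\Sigma^2+\sum_{x\neq y}\varphi\big(Z_{xy}^\dagger Z_{xy}-c\big)+\text{const}. \]
The first sum has derivative $O(\sqrt\eta)$ by~(\ref{apriori}), and the second term has derivative $2c\sigma$. As $\|Z_{xy}\|^2\leq C(c+d_{xy})$, the derivative of the last sum is bounded in absolute value by
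\[ C\sum_{x\neq y}\big(\sqrt c\;d_{xy}+d_{xy}^{3/2}\big)\,\|\psi_x\|\,\|\psi_y\| . \]
Here the first part is at most $C\sqrt{cr}\leq C\sqrt\eta$. For the second part, H\"older's inequality with four factors, the symmetry of $d_{xy}$ and~(\ref{apriori}) give
\begin{align*}
\sum_{x\neq y}d_{xy}^{3/2}\,\|\psi_x\|\,\|\psi_y\|
&\leq\Big(\sum_{x\neq y}d_{xy}^2\Big)^{\frac14}\Big(\sum_{x\neq y}d_{xy}^2\|\psi_x\|^2\Big)^{\frac12}\Big(\sum_{x\neq y}\|\psi_x\|^2\|\psi_y\|^2\Big)^{\frac14}\\
&\leq C\,r^{1/4}\sqrt\eta .
\end{align*}
We conclude that
\[ \Big|\frac{\partial\E}{\partial\sigma}-2c\sigma\Big|\leq C_2\,r^{1/4}\sqrt\eta \]
with $C_2=C_2(n)$, and we choose $C_1=C_2+3$.

If $\sigma>r$, then $\partial\E_\theta/\partial\sigma>0$, and decreasing $\sigma$ lowers $\E_\theta$. If $0\leq\sigma<r$, then $2c\sigma\leq2\eta$ and $\partial\E_\theta/\partial\sigma<0$, so that increasing $\sigma$ lowers $\E_\theta$. Both contradict minimality. Hence all eigenvalues of $\Sigma$ equal $r$, and $G$ is admissible.
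\end{proof}

\end{document}
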